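# A short proof of the random-graph reduction for repulsive Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich, Göbel, Katzmann, Krejca and Pappik showed that the partition function of a repulsive Gibbs point process is close, with high probability, to the hard-core partition function of a random graph whose number of vertices is quadratic in the volume. We prove their theorem, in full generality and with a smaller constant, from two elementary moment estimates. The Efron–Stein inequality, the perturbation lemmas and the series truncation of the original proof are not needed. We also give a short proof of their sampling theorem. It needs fewer vertices and does not require the point process to be simple.

## 1 Introduction

Gibbs point processes are the standard model of a classical gas. Particles are scattered over a region of space, and each configuration is reweighted according to the interactions between its pairs of particles. The basic computational problems are to draw a configuration and to estimate the normalizing constant, in time polynomial in the volume of the region.

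One line of work attacks these problems directly in the continuum, through spatial mixing or spectral gaps [6, 8, 9]. Another replaces the gas by a hard-core model on a finite graph, to which known algorithms apply. For hard constraints in Euclidean space, such discretizations, including random ones, were analyzed geometrically in [4]. Friedrich, Göbel, Katzmann, Krejca and Pappik [5] then gave a randomized discretization that works for every repulsive potential and needs no geometry. It rests on a concentration theorem, and theirs is the only proof of that theorem known to us.

**Our contributions.** We give a simpler proof of the concentration theorem of [5]. The whole argument consists of Lemmas 3.1 and 4.1, followed by Markov's inequality. We also recover the approximation algorithm and the graphon concentration theorem of [5], and we shorten and sharpen the analysis of the sampler. The results of [5] on connective constants and spatial mixing are a separate matter, and we do not revisit them.

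### 1.1 Gibbs point processes

The following setting is fixed throughout. Let $\mathbb X$ be a complete separable metric space with a Borel measure $\nu$ that is finite on bounded sets. Let $\mathbb V\subseteq\mathbb X$ be bounded and measurable. We assume $\nu(\mathbb V)>0$, so that the uniform distribution $u=\nu(\,\cdot\cap\mathbb V)/\nu(\mathbb V)$ exists. Fix a fugacity $\lambda\ge0$ and a repulsive potential, that is, a symmetric measurable function $\phi\colon\mathbb X^2\to[0,\infty]$.

For $\mathbf x\in\mathbb V^k$, put $H(\mathbf x)=\sum_{i<j}\phi(x_i,x_j)$, and let $\eta_{\mathbf x}=\sum_i\delta_{x_i}$ be the associated counting measure. The *partition function* $\Xi$ and the *Gibbs point process* $P$ are given by

$$
\Xi=\sum_{k\ge0}\frac{\lambda^k}{k!}\int_{\mathbb V^k}e^{-H(\mathbf x)}\,\nu^k(\mathrm d\mathbf x),
\qquad
P(A)=\frac1\Xi\sum_{k\ge0}\frac{\lambda^k}{k!}\int_{\mathbb V^k}\mathbf 1_A(\eta_{\mathbf x})\,e^{-H(\mathbf x)}\,\nu^k(\mathrm d\mathbf x).
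$$

Here $A$ is a measurable set of counting measures. The term $k=0$ corresponds to the empty configuration, which has weight $1$.

### 1.2 The reduction to the hard-core model

The *hard-core model* on a graph $G$ with activity $\gamma\ge0$ selects an independent set $S$ with probability $\gamma^{|S|}/Z_G(\gamma)$, where $Z_G(\gamma)$ is the sum of $\gamma^{|S|}$ over all independent sets.

For an integer $n\ge1$, the reduction of [5] uses the following random graph $G$ on $[n]$. A related construction on Poisson points appears in [2].

1. Draw $x_1,\dots,x_n$ independently from $u$.
2. Given these points, join each pair $\{i,j\}$ independently with probability $1-e^{-\phi(x_i,x_j)}$.

We write

$$
t=\lambda\nu(\mathbb V),\qquad \gamma=t/n,\qquad Z=Z_G(\gamma).
$$

**Theorem 1.1.** *For all $\varepsilon,\delta\in(0,1]$ and all positive integers $n\ge3\varepsilon^{-2}\delta^{-1}t^2$,*

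$$
\Pr\big[\,|Z-\Xi|\ge\varepsilon\,\Xi\,\big]\le\delta .
$$

In [5], the same conclusion is proved under the stronger hypothesis $n\ge4\varepsilon^{-2}\delta^{-1}\max\{e^6t^2,\ln(4/\varepsilon)^2\}$.

#### Proving concentration

As in [5], we control the fluctuations of $Z$ and compare its mean with $\Xi$. Both steps become shorter.

For the fluctuations, the proof in [5] derives a relative form of the Efron–Stein inequality and encodes $G$ by $n+\binom n2$ independent variables. It then proves two lemmas on how $Z$ reacts when an edge or a neighborhood changes. We expand $Z^2$ as a sum over pairs of independent sets and delete the common vertices from both sets. The remaining sets are disjoint, so the expectation factorizes. The deleted vertices cost a factor of at most $(1+\gamma^2)^n$.

For the mean, the proof in [5] cuts the series for $\Xi$ at a suitable order, compares the initial terms, and bounds the tail by a Taylor remainder. We compare the two series as a whole. Their difference is at most $t^2/(2n)$ times a shifted copy of the series for $\Xi$, and repulsion implies that the shifted copy is at most $\Xi$.

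The tools are classical. Sorting pairs of sets by their overlap is the usual second-moment technique for U-statistics [7] and for cliques in random graphs [3]. The shift inequality is an integrated form of Ruelle's bound on the correlation functions of a repulsive gas [10].

### 1.3 Algorithmic implications

Define the temperedness constant

$$
C_\phi=\operatorname*{ess\,sup}_{x\in\mathbb X}\int_{\mathbb X}\big(1-e^{-\phi(x,y)}\big)\,\nu(\mathrm dy).
$$

As in [5], running times are asymptotic in $\nu(\mathbb V)$ and $1/\varepsilon$, with $\lambda$ and $C_\phi$ fixed, and $\widetilde O$ hides logarithmic factors. A *randomized $\varepsilon$-approximation* has relative error at most $\varepsilon$ with probability at least $2/3$. An *$\varepsilon$-approximate sampler* has an output law within total variation distance $\varepsilon$ of its target.

**Theorem 1.2.** *Suppose that $\lambda C_\phi<e$ and that the graph $G$ on $n$ vertices can be generated in time $\tau(n)$. For every $\varepsilon\in(0,1]$, there is a randomized $\varepsilon$-approximation of $\Xi$ with running time*

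$$
\widetilde O\big(\nu(\mathbb V)^4\varepsilon^{-6}\big)+\tau\big(O(\nu(\mathbb V)^2\varepsilon^{-2})\big).
$$

**Theorem 1.3.** *Suppose that $\lambda C_\phi<e$, that a point can be drawn from $u$ in time $\tau_{\mathbb V}$, and that $\phi$ can be evaluated in time $\tau_\phi$. For every $\varepsilon\in(0,1]$, there is an $\varepsilon$-approximate sampler for $P$ with running time*

$$
\widetilde O\big(\nu(\mathbb V)^2\varepsilon^{-2}+\nu(\mathbb V)^2\varepsilon^{-1}\tau_{\mathbb V}+\nu(\mathbb V)^4\varepsilon^{-2}\tau_\phi\big).
$$

Up to the choice of parameters, both algorithms are those of [5], and they call the same hard-core algorithms as subroutines.

The sampling theorem in [5] assumes that $P$ is simple, and its three terms carry the factors $\varepsilon^{-4}$, $\varepsilon^{-3}$ and $\varepsilon^{-6}$. Its proof conditions on $Z$ being close to $\Xi$, identifies the conditional density by the Rényi–Mönch theorem, and handles large configurations by stochastic domination. We replace these steps by one application of Jensen's inequality.

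### 1.4 A more general concentration result

Let $W$ be a graphon, that is, a symmetric measurable $[0,1]$-valued function of two points of an arbitrary probability space. The *$W$-random graph* on $[n]$ is obtained by drawing $n$ independent points and then joining each pair $\{i,j\}$ independently with probability $W(x_i,x_j)$. For $\gamma\ge0$ and $\beta\in[0,1]$, consider the antiferromagnetic partition function

$$
Z_G(\gamma,\beta)=\sum_{S\subseteq[n]}\gamma^{|S|}\beta^{m(S)},
$$

where $m(S)$ is the number of edges inside $S$ and $0^0=1$. Section 1.2 is the case $W=1-e^{-\phi}$ and $\beta=0$.

**Theorem 1.4.** *Let $G$ be a $W$-random graph on $[n]$ and let $Y=Z_G(\gamma,\beta)$. If $\varepsilon,\delta\in(0,1]$ and $n\gamma^2\le\varepsilon^2\delta/2$, then*

$$
\Pr\big[\,|Y-\mathrm E[Y]|\ge\varepsilon\,\mathrm E[Y]\,\big]\le\delta.
$$

The corresponding theorem in [5] assumes $\gamma\le\gamma_0n^{-(1+\alpha)/2}$ and $n\ge(2\gamma_0^2\varepsilon^{-2}\delta^{-1})^{1/\alpha}$ for some $\gamma_0\ge0$ and $\alpha>0$. These assumptions imply $n\gamma^2\le\varepsilon^2\delta/2$.

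### 1.5 Organization

Section 2 fixes notation. Section 3 bounds the second moment and proves Theorem 1.4. Section 4 bounds the mean and proves Theorems 1.1 and 1.2. Section 5 treats sampling.

## 2 Preliminaries

### 2.1 Spin systems on random graphs

For a $W$-random graph and $S\subseteq[n]$, put $w(S)=\beta^{m(S)}$. When $\beta=0$, this is the indicator that $S$ is an independent set. Two properties are immediate from the definitions.

- **Monotonicity.** If $S'\subseteq S$, then $0\le w(S)\le w(S')$.
- **Independence.** If $S$ and $T$ are disjoint, then the points and edges inside $S$ are independent of the points and edges inside $T$.

### 2.2 Gibbs point processes

Put $p_0=1$ and $p_k=\int_{\mathbb V^k}e^{-H(\mathbf x)}\,u^k(\mathrm d\mathbf x)$ for $k\ge1$. Then

$$
\Xi=\sum_{k\ge0}\frac{t^k}{k!}\,p_k .
$$

In the graph of Section 1.2, each set of $k$ vertices is an independent set with probability $p_k$. Since $\phi\ge0$, adding a point cannot decrease $H$. Hence $p_0\ge p_1\ge p_2\ge\cdots$, and in particular $1\le\Xi\le e^t$.

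## 3 Concentration on graphon-based random graphs

**Lemma 3.1.** *Let $G$ be a $W$-random graph on $[n]$, let $\gamma\ge0$ and $\beta\in[0,1]$, and let $Y=Z_G(\gamma,\beta)$. Then*

$$
\mathrm E[Y^2]\le(1+\gamma^2)^n\,\mathrm E[Y]^2 .
$$

*Proof.* For $S,T\subseteq[n]$, put $A=S\setminus T$, $B=T\setminus S$ and $C=S\cap T$. Monotonicity and independence give

$$
\mathrm E[w(S)w(T)]\le\mathrm E[w(A)w(B)]=\mathrm E[w(A)]\,\mathrm E[w(B)].
$$

The triple $(A,B,C)$ determines $(S,T)$, and $|S|+|T|=|A|+|B|+2|C|$. All terms are non-negative, so we may extend the sum to all triples of subsets:

$$
\begin{aligned}
\mathrm E[Y^2]&=\sum_{S,T\subseteq[n]}\gamma^{|S|+|T|}\,\mathrm E[w(S)w(T)]\\
&\le\sum_{A,B,C\subseteq[n]}\gamma^{|A|}\mathrm E[w(A)]\cdot\gamma^{|B|}\mathrm E[w(B)]\cdot\gamma^{2|C|}
=\mathrm E[Y]^2\,(1+\gamma^2)^n.\qquad\square
\end{aligned}
$$

*Proof of Theorem 1.4.* We have $(1+\gamma^2)^n\le e^{n\gamma^2}\le1+2n\gamma^2$, because $n\gamma^2\le1$. Lemma 3.1 therefore gives $\mathrm{Var}[Y]\le\varepsilon^2\delta\,\mathrm E[Y]^2$, and Chebyshev's inequality finishes the proof. $\square$

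## 4 Application to repulsive Gibbs point processes

From now on, $G$, $t$, $\gamma$ and $Z$ are as in Section 1.2, and $\beta=0$. In the next lemma, the formula for $\mathrm E[Z]$ and the upper bound are as in [5]. The difference lies in the lower bound.

**Lemma 4.1.** *For every $n\ge1$,*

$$
\Big(1-\frac{t^2}{2n}\Big)\,\Xi\le\mathrm E[Z]\le\Xi .
$$

*Proof.* Let $r_k=k!\binom nk n^{-k}$. This is the probability that $k$ independent uniform elements of $[n]$ are distinct, so a union bound over pairs gives

$$
0\le1-r_k\le\frac{k(k-1)}{2n}\qquad\text{for all }k\ge0. \tag{1}
$$

By linearity of expectation, $\mathrm E[Z]=\sum_k\binom nk\gamma^kp_k=\sum_k r_k\frac{t^k}{k!}p_k$. Using (1) and then $p_k\le p_{k-2}$, we obtain

$$
0\le\Xi-\mathrm E[Z]=\sum_{k\ge0}(1-r_k)\frac{t^k}{k!}\,p_k
\le\frac{t^2}{2n}\sum_{k\ge2}\frac{t^{k-2}}{(k-2)!}\,p_k
\le\frac{t^2}{2n}\,\Xi. \tag{2}
$$

This proves both bounds. $\square$

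*Proof of Theorem 1.1.* Put $a=t^2/n=n\gamma^2$, so that $a\le\varepsilon^2\delta/3<1$. Lemmas 3.1 and 4.1 give $\mathrm E[Z^2]\le e^a\,\Xi^2\le(1+2a)\,\Xi^2$ and $\mathrm E[Z]\ge(1-a/2)\,\Xi$. Hence

$$
\mathrm E\big[(Z/\Xi-1)^2\big]\le(1+2a)-2(1-a/2)+1=3a\le\varepsilon^2\delta .
$$

Markov's inequality applied to $(Z/\Xi-1)^2$ proves the theorem. $\square$

### 4.1 Approximating the partition function

The two algorithms rely on the following known result, which is used nowhere else. For an integer $D\ge3$, let $\gamma_{\mathrm c}(D)=(D-1)^{D-1}/(D-2)^D$.

**Theorem 4.2** ([1, 11]). *Fix $\theta\in(0,1)$. Given an $n$-vertex graph of maximum degree at most $D$, where $D\ge3$, stored as adjacency arrays, an activity $\gamma\le\theta\gamma_{\mathrm c}(D)$, and $\varepsilon\in(0,1]$, one can*

1. *sample $\varepsilon$-approximately from the hard-core model in expected time $n\cdot\mathrm{polylog}(n/\varepsilon)$;*
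2. *compute a randomized $\varepsilon$-approximation of its partition function in time $\widetilde O(n^2\varepsilon^{-2})$.*

*The implied constants depend only on $\theta$.*

The first part is from [1]. The second combines [1] with the annealing reduction of [11], as in [5]. We verify the hypothesis by a Chernoff bound on the degrees, again following [5].

Theorems 1.2 and 1.3 are trivial for $\lambda=0$, so let $\lambda>0$ and $\lambda C_\phi<e$. Put $b=(\lambda C_\phi+e)/2$ and $D=\lfloor b/\gamma\rfloor$. Call $G$ *good* if its maximum degree is at most $D$.

**Lemma 4.3.** *There is a constant $n_0$, depending only on $\lambda C_\phi$, such that the following holds for all $n\ge\max\{n_0,t^2\}$. The graph $G$ is good with probability at least $1-1/n$, and Theorem 4.2 applies to every good graph with $\theta=b/e$.*

*Proof.* Since $n\ge t^2$, we have $1/\gamma\ge\sqrt n$. Given $x_i$, the degree of $i$ is binomial, and its mean is almost surely at most $nC_\phi/\nu(\mathbb V)=\lambda C_\phi/\gamma$. As $b>\lambda C_\phi$, we can fix $s>0$ with $c=sb-(e^s-1)\lambda C_\phi>0$. Then

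$$
\Pr[\deg(i)>b/\gamma]\le e^{-sb/\gamma}\,\mathrm E\big[e^{s\deg(i)}\big]\le e^{-c/\gamma}\le e^{-c\sqrt n}.
$$

For large $n$ we have $ne^{-c\sqrt n}\le1/n$, so a union bound gives the first claim. For large $n$ we also have $D\ge\lfloor b\sqrt n\rfloor\ge3$. Finally, $\gamma_{\mathrm c}(D)=\frac1{D-2}\big(1+\frac1{D-2}\big)^{D-1}\ge e/D$, and so $\gamma\le b/D\le\theta\gamma_{\mathrm c}(D)$. $\square$

*Proof of Theorem 1.2.* Take $n=\lceil\max\{n_0,\,9,\,243\,t^2\varepsilon^{-2}\}\rceil$ and generate $G$. If $G$ is not good, return $1$. Otherwise, return an $(\varepsilon/3)$-approximation of $Z$ from Theorem 4.2, taking the median of a constant number of runs so that it fails with probability at most $1/9$.

By Lemma 4.3, the graph fails to be good with probability at most $1/9$. By Theorem 1.1, the event $|Z-\Xi|\ge\varepsilon\Xi/3$ has probability at most $1/9$. Thus, with probability at least $2/3$, the output lies between $(1-\varepsilon/3)^2\,\Xi\ge(1-\varepsilon)\,\Xi$ and $(1+\varepsilon/3)^2\,\Xi\le(1+\varepsilon)\,\Xi$. The running time is $\tau(n)+\widetilde O(n^2\varepsilon^{-2})$ with $n=O(\nu(\mathbb V)^2\varepsilon^{-2})$. $\square$

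## 5 Sampling from repulsive Gibbs point processes

For $S\subseteq[n]$, write $\eta_S=\sum_{i\in S}\delta_{x_i}$. Generate the points and the graph $G$, and then draw an independent set $I$ from the hard-core model on $G$ with activity $\gamma$. Let $\widehat P_n$ be the law of $\eta_I$.

**Theorem 5.1.** *For every $\lambda\ge0$ and every $n\ge1$,*

$$
d_{\mathrm{tv}}(\widehat P_n,P)\le\frac{3t^2}{2n}.
$$

*Proof.* Fix a measurable set $A$ of counting measures, and put

$$
p_k(A)=\int_{\mathbb V^k}\mathbf 1_A(\eta_{\mathbf x})\,e^{-H(\mathbf x)}\,u^k(\mathrm d\mathbf x)\le p_k.
$$

By the definitions of the two laws,

$$
P(A)=\frac1\Xi\sum_{k\ge0}\frac{t^k}{k!}\,p_k(A),
\qquad
\widehat P_n(A)=\sum_{S\subseteq[n]}\gamma^{|S|}\,\mathrm E\Big[\frac{w(S)\mathbf 1_A(\eta_S)}{Z}\Big].
$$

Let $|S|=k$, and let $Z'=Z_{G-S}(\gamma)$ be the partition function after the vertices of $S$ are deleted. Every independent set of $G$ is the union of a subset of $S$ and an independent set of $G-S$, so $Z\le(1+\gamma)^kZ'$. Also $1\le Z'\le Z$, so Jensen's inequality and Lemma 4.1 give $\mathrm E[1/Z']\ge1/\mathrm E[Z']\ge1/\Xi$. Moreover, $Z'$ is independent of $w(S)\mathbf 1_A(\eta_S)$, whose mean is $p_k(A)$. Therefore

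$$
\mathrm E\Big[\frac{w(S)\mathbf 1_A(\eta_S)}{Z}\Big]\ge\frac{p_k(A)}{(1+\gamma)^k}\,\mathrm E\Big[\frac1{Z'}\Big]\ge\frac{p_k(A)}{(1+\gamma)^k\,\Xi}.
$$

Summing over $S$ and using $\binom nk\gamma^k=r_kt^k/k!$, we get

$$
P(A)-\widehat P_n(A)\le\frac1\Xi\sum_{k\ge0}\Big(1-\frac{r_k}{(1+\gamma)^k}\Big)\frac{t^k}{k!}\,p_k(A).
$$

Since $(1+\gamma)^{-k}\ge1-k\gamma$ and $0\le r_k\le1$, the bracket lies between $0$ and $(1-r_k)+k\gamma$. Now $p_k(A)\le p_k$, inequality (2) and $p_k\le p_{k-1}$ yield

$$
P(A)-\widehat P_n(A)\le\frac{t^2}{2n}+\frac{\gamma t}{\Xi}\sum_{k\ge1}\frac{t^{k-1}}{(k-1)!}\,p_{k-1}=\frac{3t^2}{2n}.
$$

The same bound for the complement of $A$ controls $\widehat P_n(A)-P(A)$. $\square$

*Proof of Theorem 1.3.* Take $n=\lceil\max\{n_0,\,4/\varepsilon,\,6t^2/\varepsilon\}\rceil$, and generate the points and the graph in time $O(n\tau_{\mathbb V}+n^2\tau_\phi)$. If $G$ is good, run the sampler of Theorem 4.2 with error $\varepsilon/4$, and abort it after $4/\varepsilon$ times the bound on its expected running time. If it produces a set $I$, return $\eta_I$. In all other cases, return the empty configuration.

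There are four sources of error in total variation, and each contributes at most $\varepsilon/4$:

- the distance between $\widehat P_n$ and $P$, by Theorem 5.1;
- the event that $G$ is not good, by Lemma 4.3;
- the error of the hard-core sampler;
- the event that the sampler is aborted, by Markov's inequality.

The running time is $O(n\tau_{\mathbb V}+n^2\tau_\phi)+\widetilde O(n/\varepsilon)$ with $n=O(\nu(\mathbb V)^2\varepsilon^{-1})$, as claimed. $\square$
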